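\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diam}{diam}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Math}{\mathrm{M}_{23}}

\title{On Connected Isospectral Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct connected isospectral covers of a closed Riemannian manifold $M$, with no assumption on its metric. If every finite-index subgroup of $\pi_1(M)$ has a non-solvable finite quotient, then $M$ has arbitrarily large families of connected, isospectral, pairwise non-isometric covers. A single finite quotient involving the Mathieu group $\Math$ already gives a pair. When $\pi_1(M)$ is large we obtain $n^{c\log n}$ such covers of degree at most $n$, and we show that, up to the value of $c$, Sunada's method never gives more.
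\end{abstract}

\section{Introduction}\label{sec:intro}

Closed Riemannian manifolds are called \emph{isospectral} when their Laplace operators have the same eigenvalues, counted with multiplicity. The main source of examples is Sunada's theorem \cite{Sun}, which supplies isospectral covers of a given manifold but does not prevent them from being isometric. Parzanchevski \cite{Par} overcame this for all metrics at once: whenever $\pi_1(M)$ has a finite non-cyclic quotient, $M$ has isospectral non-isometric covers. Those covers are disconnected. They are told apart by the volumes of their components, which cannot separate two connected isospectral manifolds. Here we obtain \emph{connected} covers, again for every metric (Theorem~\ref{thm:main} and Corollary~\ref{cor:M23}):

\begin{quote}
Let $M$ be a closed connected Riemannian manifold (or good orbifold\footnote{That is, a quotient of a complete simply connected Riemannian manifold by a discrete cocompact group of isometries. Fundamental groups, covers and isometries are then meant in the orbifold sense. Our proofs never use freeness of the action.}). If every finite-index subgroup of $\pi_1(M)$ has a non-solvable finite quotient, then for every $r$ there are $r$ connected finite covers of $M$ which are isospectral and pairwise non-isometric.

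If $\pi_1(M)$ merely has one finite quotient which involves the Mathieu group $\Math$, such as $A_n$ with $n\ge 23$, then there are two such covers.
\end{quote}

The first hypothesis holds as soon as $\pi_1(M)$ has a linear image, over any field, which is not virtually solvable (Corollary~\ref{cor:linear}). Connectedness does require a stronger hypothesis than that of \cite{Par}: even a non-solvable quotient is not enough (Section~\ref{sec:general}).

Connected isospectral non-isometric covers were previously found for generic metrics, when a suitable finite quotient is given \cite{Sun}, and for various locally symmetric manifolds \cite{Spa,Reid,McR,AKMS}. In these works unwanted isometries are excluded by perturbing the metric, by rigidity and arithmetic, or by exhibiting different fundamental groups. The last method applies to every metric on the manifolds concerned. It is unavailable in general, since for instance isospectral orientable surfaces are homeomorphic.

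\medskip

From now on $M$ is closed and connected, $X$ is its universal cover, and $\Gamma=\pi_1(M)$. Subgroups $H,K$ of a finite group $G$ are \emph{almost conjugate} if
\begin{equation}\label{eq:sunada}
|H\cap\mathcal C|=|K\cap\mathcal C|\quad\text{for every conjugacy class $\mathcal C$ of $G$.}
\end{equation}
The notion extends to finite-index subgroups of $\Gamma$ (Section~\ref{sub:lin}), and Sunada's theorem says that $X/H$ and $X/K$ are then isospectral. Let $I_M(n)$ be the largest number of pairwise non-isometric covers $X/H$, of degree at most $n$, whose groups $H$ are pairwise almost conjugate in $\Gamma$. Recall that a group is \emph{large} if a finite-index subgroup maps onto a non-abelian free group. We also prove the following (Theorem~\ref{thm:growth}):

\begin{quote}
There is an absolute constant $C$ such that $I_M(n)\le n^{C\log n}$ for every $M$. If $\Gamma$ is large, then $I_M(n)\ge n^{c\log n}$ for large $n$. If $\Gamma$ has a linear image in characteristic zero which is not virtually solvable, then $I_M(n)\ge n^{c\log n/(\log\log n)^2}$ for large $n$.
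\end{quote}

The rate $n^{c\log n}$ was obtained for certain hyperbolic surfaces by Brooks, Gornet and Gustafson \cite{BGG}, and for certain non-arithmetic real and complex hyperbolic manifolds by McReynolds \cite{McR}. We see that it is attained for every metric, and that it is the limit of Sunada's method. Belolipetsky and Linowitz \cite{BLi} obtained the last rate, as a function of volume, for locally symmetric spaces with no factor of type $\mathrm A_1$, by varying the commensurability class. They conjectured it for type $\mathrm A_1$. Our bound holds among the covers of a single manifold, and proves their conjecture (Corollary~\ref{cor:BL}).

The plan is to produce more isospectral covers than isometries can identify. This counting strategy is due to McReynolds \cite{McR}, who adapted it from \cite{BLu}. To carry it out in our generality we need a bound on isometric covers which holds for every metric, and a supply of almost conjugate subgroups which is present in every long product of non-abelian simple groups.

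\subsection{Example}\label{sub:example}

In $A_5$ let $a=(12)(34)$, $b=(13)(24)$ and $z=ab$. The two rows below list the non-identity elements of two subgroups of order eight in $G=A_5\times A_5\times A_5$:
\[
\begin{array}{c|ccccccc}
H&(a,a,1)&(a,1,a)&(1,a,a)&(z,z,z)&(b,b,z)&(b,z,b)&(z,b,b)\\
K&(a,a,1)&(b,1,a)&(1,b,b)&(z,z,z)&(b,b,z)&(a,z,b)&(z,a,a)
\end{array}
\]
In each column, the second entry is obtained from the first by exchanging $a$ and $b$ in some coordinates. Since $a$ and $b$ are conjugate in $A_5$, condition \eqref{eq:sunada} holds. The elements with a trivial coordinate generate $K$ but do not generate $H$, so no automorphism of $G$ takes $H$ to $K$.

An epimorphism $\Gamma\to G$ thus gives two inequivalent connected isospectral covers of $M$. For a sufficiently symmetric metric they might still be isometric. However, with $5m$ simple factors in place of three, the same construction gives $2^{m^2}$ subgroups, and this will be more than the symmetries can account for.

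\medskip

Section~\ref{sec:Gsets} collects the group theory we need and proves the upper bound. Section~\ref{sec:isom} bounds the number of covers which are isometric to a given one. Section~\ref{sec:construction} builds the almost conjugate families and deduces the results stated above. Section~\ref{sec:general} discusses how far the hypotheses could be weakened.

\section{$G$-sets and finite quotients}\label{sec:Gsets}

\subsection{Linear equivalence}\label{sub:lin}

As in \cite{Par}, finite $G$-sets $Y,Y'$ are \emph{linearly equivalent} if the permutation representations $\C[Y]$ and $\C[Y']$ are isomorphic. Finite-index subgroups $H,K$ of any group $G$ are called \emph{almost conjugate} if $G/H$ and $G/K$ are linearly equivalent. For finite $G$ this is equivalent to \eqref{eq:sunada}.

Almost conjugate subgroups have the same index and the same normal core, since these are the dimension and the kernel of the representation. Their preimages under an epimorphism are almost conjugate. By induction of representations, they also remain almost conjugate in any group which contains $G$ with finite index. In particular, if $M'$ is a connected cover of $M$ of degree $d$, then
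\begin{equation}\label{eq:pass}
I_M(dn)\ge I_{M'}(n).
\end{equation}

\subsection{The size of an almost conjugacy class}

We use the following theorem of Pyber (see \cite{Lub}, and also \cite{LPS}), which depends on the classification of finite simple groups: \emph{there is an absolute constant $b$ such that a finite group has at most $n^b$ core-free maximal subgroups of index $n$.}

\begin{thm}\label{thm:upper}
A subgroup $H$ of index $n$ in a group $G$ is almost conjugate to at most $n^{(b+2)\log_2n}$ subgroups of $G$.
\end{thm}

\begin{proof}
After dividing by the core of $H$ we may assume that $G$ is finite. We may also assume $n\ge2$. Put $V=\C[G/H]$. For $J\le G$, call a maximal subgroup $B$ of $J$ \emph{admissible} if $\C[J/B]$ embeds in $V|_J$. Such a $B$ has index at most $n$ in $J$.

Let $B$ be admissible, and let $U$ be a non-trivial irreducible constituent of $\C[J/B]$. By Frobenius reciprocity $U$ has a nonzero $B$-fixed vector. If $\ker U$ were not contained in $B$, then $B\cdot\ker U=J$ by maximality, and this vector would be fixed by $J$, which is impossible. Hence $\ker U$ is the core of $B$ in $J$. Now $V|_J$ has at most $n-1$ non-trivial irreducible constituents, so there are at most $n-1$ possible cores. Applying Pyber's theorem to the quotient of $J$ by each of them, and to each index up to $n$, we find that $J$ has at most $(n-1)n^{b+1}\le n^{b+2}-1$ admissible subgroups.

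Let $K$ be almost conjugate to $H$. Choose a chain $G=K_0>K_1>\dots>K_r=K$ in which each term is maximal in the preceding one, so that $r\le\log_2n$. The $K_i$-module $\C[K_i/K_{i+1}]$ is a quotient of $\C[K_i/K]$, which is a submodule of $\C[G/K]|_{K_i}\cong V|_{K_i}$. By complete reducibility, $K_{i+1}$ is admissible in $K_i$. Thus $K$ is reached from $G$ in at most $\log_2n$ stages, at each of which we either stop or pass to an admissible subgroup. Each stage offers at most $n^{b+2}$ choices.
\end{proof}

\subsection{Non-abelian composition factors}

\begin{defn}
A group is \emph{rich} if each of its finite-index subgroups has a non-solvable finite quotient. Equivalently, its profinite completion is not virtually prosolvable.
\end{defn}

For a finite group $G$, let $\nu(G)$ be the number of its non-abelian composition factors. For a non-abelian simple group $S$, let $\nu_S(G)$ be the number of those isomorphic to $S$. For an arbitrary group $\Delta$, define $\nu(\Delta)$ and $\nu_S(\Delta)$ as the suprema of these numbers over all finite quotients. If $N\trianglelefteq\Delta$ has finite index, then
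\begin{equation}\label{eq:additive}
\nu(\Delta)=\nu(N)+\nu(\Delta/N),\qquad \nu_S(\Delta)=\nu_S(N)+\nu_S(\Delta/N).
\end{equation}
Indeed, every finite-index subgroup of $N$ contains one which has finite index and is normal in $\Delta$, so this follows from the Jordan--H\"older theorem.

Applying \eqref{eq:additive} to normal cores, we see that $\nu$ is finite for $\Delta$ if and only if it is finite for any given finite-index subgroup. If $\nu(\Delta)=\infty$, then $\Delta$ is therefore rich. If $\nu(\Delta)$ is finite, it is attained at some quotient $\Delta/N$, and then $\nu(N)=0$. So \emph{$\Delta$ is rich if and only if $\nu(\Delta)=\infty$}. It follows that richness passes to finite-index subgroups and to quotients by solvable normal subgroups, and that a group with a rich quotient is rich.

\begin{prop}\label{prop:socle}
If $\Delta$ is rich, then for arbitrarily large $k$ it has a finite quotient with a normal subgroup which is a direct product of $k$ non-abelian simple groups.
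\end{prop}

\begin{proof}
Take a finite quotient of $\Delta$ and divide it by its largest solvable normal subgroup. This does not change $\nu$, and the resulting group $Q$ has a socle $S_1\times\dots\times S_k$, with the $S_i$ non-abelian simple, whose centralizer is trivial. The kernel of the action of $Q$ on $\{S_1,\dots,S_k\}$ has index at most $k!$, and lies between $\prod S_i$ and $\prod\Aut(S_i)$. The groups $\Aut(S_i)/S_i$ are solvable (Schreier's conjecture, a consequence of the classification). Hence $\nu(Q)\le k+\log_2k!$. Since $\nu(Q)$ can be made arbitrarily large, so can $k$.
\end{proof}

\begin{prop}\label{prop:linear}
A finitely generated linear group, over any field, is either rich or virtually solvable.
\end{prop}

\begin{proof}
If $\Delta\le\GL_d(F)$ is not rich, it has a finite-index subgroup $\Delta'$ all of whose finite quotients are solvable. By Malcev's theorem, the representations of $\Delta'$ of degree $d$ over finite fields separate its elements. Their images are solvable, so by Zassenhaus's theorem their derived lengths are bounded in terms of $d$ (see \cite{Weh} for both theorems). Hence $\Delta'$ is solvable.
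\end{proof}

\section{Covers and isometry}\label{sec:isom}

\subsection{Isometries of the universal cover}

Let $L$ be the isometry group of $X$. It is a Lie group which acts properly on $X$ \cite{MS}, and we denote its identity component by $L^0$. An isometry between covers of $M$ lifts to $X$, so $X/H$ and $X/K$ are isometric if and only if $H$ and $K$ are conjugate in $L$.

Fix $o\in X$, and let
\[
\Omega=\{g\in L\mid d(o,go)\le\diam M\}.
\]
Then $L=\Gamma\Omega$. The set $\Omega$ is compact, so it meets only a finite number $\kappa$ of cosets of $L^0$. For a finite-index subgroup $H\le\Gamma$, put
\[
H_\omega=\omega H\omega^{-1},\qquad \Omega_H=\{\omega\in\Omega\mid H_\omega\le\Gamma\}.
\]
If $K\le\Gamma$ and $X/K$ is isometric to $X/H$, then $K$ is conjugate \emph{in $\Gamma$} to $H_\omega$ for some $\omega\in\Omega_H$. Comparing volumes shows that $[\Gamma:H_\omega]=[\Gamma:H]$ for all $\omega\in\Omega_H$. Hence $\Omega_H$ lies in the commensurator
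\[
\Lambda=\{g\in L\mid \Gamma\cap g\Gamma g^{-1}\text{ has finite index in $\Gamma$ and in }g\Gamma g^{-1}\}.
\]

\begin{lem}\label{lem:coset}
Let $J\trianglelefteq\Lambda$, and let $\omega,\omega'\in\Omega_H$ lie in the same coset of $J$. If $H_\omega$ and $H_{\omega'}$ both contain $\Gamma\cap J$, then $H_\omega=H_{\omega'}$.
\end{lem}

\begin{proof}
For $h\in H$, the elements $\omega h\omega^{-1}$ and $\omega'h\omega'^{-1}$ belong to $\Gamma$ and agree modulo $J$. They therefore differ by an element of $\Gamma\cap J$.
\end{proof}

Our first bound concerns subgroups which contain the normal subgroup $\Gamma_0=\Gamma\cap L^0$. (Farb and Weinberger \cite{FW} study $L$ through the same subgroup.)

\begin{prop}\label{prop:constant}
Let $H\le\Gamma$ have finite index. The subgroups $K$ with $\Gamma_0\le K\le\Gamma$ for which $X/K$ is isometric to $X/H$ form at most $\kappa$ conjugacy classes in $\Gamma$.
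\end{prop}

\begin{proof}
Each such $K$ is conjugate in $\Gamma$ to some $H_\omega$ with $\omega\in\Omega_H$, and this $H_\omega$ contains $\Gamma_0$. By Lemma~\ref{lem:coset} with $J=\Lambda\cap L^0$, it is determined by the coset $\omega L^0$.
\end{proof}

\subsection{A polynomial bound}

Proposition~\ref{prop:constant} is of no use when $\Gamma_0$ has finite index in $\Gamma$, as it does for a hyperbolic manifold. We need a second bound for such cases. Let $\Ad$ be the adjoint representation of $L$ on its complexified Lie algebra, and let $\mathbf A$ be the Zariski closure of $\Ad(\Gamma)$. After replacing $M$ by a finite cover we may assume that $\mathbf A$ is connected. Then $\Ad(\Gamma')$ is Zariski dense in $\mathbf A$ for every finite-index $\Gamma'\le\Gamma$, so further finite covers have the same $\mathbf A$.

\begin{thm}\label{thm:poly}
Assume that $\mathbf A$ is connected. There are a solvable normal subgroup $R\trianglelefteq\Gamma$ and a constant $C=C(M)$ with the following property. If $N\trianglelefteq\Gamma$ has finite index $n\ge2$ and $N\le H\le\Gamma$, then $X/K$ is isometric to $X/H$ for at most $n^C$ subgroups $K$ with $R\le K\le\Gamma$.
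\end{thm}

\begin{proof}
We shall find a bounded number of short elements of $N$ whose conjugates by $\omega$ essentially determine $H_\omega$. Fix a finite symmetric generating set $\Sigma$ of $\Gamma$, with word length $|\cdot|$. The constants $C_i$ below do not depend on $N$ or $H$.

\emph{Step 1: the subgroup $R$.} Let $\mathfrak s$ be the quotient of the Lie algebra of $\mathbf A$ by its radical. The group $\mathbf S=\Aut(\mathfrak s)^0$ is a product $\mathbf S_1\times\dots\times\mathbf S_\ell$ of simple algebraic groups with trivial center, where possibly $\ell=0$. The natural map $\mathbf A\to\mathbf S$ is onto, and its kernel is solvable.

For $g\in\Lambda$, both $\Ad(\Gamma)$ and $\Ad(g\Gamma g^{-1})$ contain the image of $\Gamma\cap g\Gamma g^{-1}$ with finite index. Their Zariski closures are connected, hence equal, so $\Ad(g)$ normalizes $\mathbf A$. We obtain a homomorphism
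\[
\sigma:\Lambda\to\Aut(\mathfrak s),
\]
and $\sigma(\Gamma)$ is a Zariski dense subgroup of $\mathbf S$. Put $J=L^0\cap\ker\sigma$ and $R=\Gamma\cap J$. Then $J\trianglelefteq\Lambda$. The group $\Ad(R)$ lies in the kernel of $\mathbf A\to\mathbf S$, and the kernel of $\Ad$ on $L^0$ is central. Thus $R$ is solvable.

\emph{Step 2: short elements of $N$.} Let $\sigma_j:\Gamma\to\mathbf S_j$ be the components of $\sigma$. Each $\sigma_j(\Gamma)$ is Zariski dense in $\mathbf S_j$, so it is not virtually solvable. By the Tits alternative \cite{Tits} we can fix $x_j,y_j\in\Gamma$ whose images under $\sigma_j$ freely generate a free group. Let $r$ be minimal with $2^r>n$. Two of the $2^r$ positive words of length $r$ in $x_j,y_j$ lie in the same coset of $N$. Their quotient is an element $h_j$ with
\[
h_j\in N,\qquad \sigma_j(h_j)\ne1,\qquad |h_j|\le C_1\log n.
\]
Let $D=(\dim\mathfrak s)^2$, and put
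\[
T=\{\gamma h_j\gamma^{-1}\mid 1\le j\le\ell,\ \gamma\in\Gamma,\ |\gamma|\le D\}.
\]
Then $T\subseteq N\le H$, the size of $T$ is at most $C_2$, and $|t|\le C_3\log n$ for all $t\in T$.

\emph{Step 3: the centralizer of $\sigma(T)$ in $\Aut(\mathfrak s)$ is trivial.} Let $U_i\subseteq\End(\mathfrak s)$ be the linear span of all $\sigma(\gamma h_j\gamma^{-1})$ with $|\gamma|\le i$. Since
\[
U_{i+1}=U_i+\sum_{s\in\Sigma}\sigma(s)U_i\sigma(s)^{-1},
\]
this chain is constant from its first repetition on. By dimension, $U_D$ contains $\sigma(\gamma h_j\gamma^{-1})$ for all $\gamma\in\Gamma$ and all $j$.

Suppose that $\theta\in\Aut(\mathfrak s)$ commutes with $\sigma(T)$. Then it commutes with the normal subgroup of $\sigma(\Gamma)$ generated by the $\sigma(h_j)$, and with the Zariski closure of that subgroup. This closure is normal in $\mathbf S$ and projects non-trivially to each $\mathbf S_j$, so it equals $\mathbf S$. Hence $\theta$ commutes with $\operatorname{ad}\xi$ for every $\xi\in\mathfrak s$. This means $\operatorname{ad}(\theta\xi)=\operatorname{ad}\xi$, and so $\theta=1$.

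\emph{Step 4: counting.} To each $\omega\in\Omega_H$ attach the data
\begin{equation}\label{eq:data}
\omega L^0,\qquad (\omega t\omega^{-1})_{t\in T}.
\end{equation}
Each $\omega t\omega^{-1}$ belongs to $\Gamma$, and
\[
d(o,\omega t\omega^{-1}o)\le 2\diam M+d(o,to)\le C_4\log n.
\]
By the \v Svarc--Milnor lemma, the number of $\gamma\in\Gamma$ with $d(o,\gamma o)\le\rho$ grows at most exponentially in $\rho$. So each entry $\omega t\omega^{-1}$ takes at most $n^{C_5}$ values, and \eqref{eq:data} takes at most $\kappa n^{C_2C_5}$ values.

If $\omega$ and $\omega'$ have the same data, then $\omega^{-1}\omega'$ lies in $\Lambda\cap L^0$ and commutes with $T$. By Step 3 it lies in $J$. By Lemma~\ref{lem:coset}, at most $\kappa n^{C_2C_5}$ distinct groups $H_\omega$ with $\omega\in\Omega_H$ contain $R$. Every $K$ in the statement is conjugate in $\Gamma$ to one of them. Each of them has index at most $n$, and hence at most $n$ conjugates.
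\end{proof}

\subsection{Pairs with different composition factors}

The pairs of $G$-sets called unbalanced in \cite{Par} differ in the sizes of their orbits, which cannot happen for transitive $G$-sets. The following is a substitute in the transitive case. Recall that $G$ is \emph{involved} in $Q$ if it is a quotient of a subgroup of $Q$.

\begin{defn}
Almost conjugate subgroups $H,K$ of a finite group are \emph{Jordan--H\"older unbalanced} if $\nu_S(H)\ne\nu_S(K)$ for some non-abelian simple group $S$.
\end{defn}

A classical example is found in the Mathieu group $\Math$. Its two maximal subgroups of index $253$, namely $\mathrm{PSL}_3(4){:}2$ and $2^4{:}A_7$, both have the permutation character $1+22+230$ \cite{Atlas}. They are therefore almost conjugate, and only the second has $A_7$ as a composition factor.

\begin{prop}\label{prop:JH}
Let $G$ be a finite group with a Jordan--H\"older unbalanced pair $H,K$. If $G$ is involved in a finite quotient of $\Gamma$, and $\Gamma$ is not rich, then $M$ has two connected isospectral covers with non-isomorphic fundamental groups.
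\end{prop}

\begin{proof}
There are a finite-index subgroup $\Gamma'\le\Gamma$ and an epimorphism $\varphi:\Gamma'\to G$. The groups $\varphi^{-1}(H)$ and $\varphi^{-1}(K)$ are almost conjugate in $\Gamma$, so the corresponding covers are isospectral. Since $\Gamma$ is not rich, $\nu(\ker\varphi)$ is finite. By \eqref{eq:additive},
\[
\nu_S(\varphi^{-1}(H))-\nu_S(\varphi^{-1}(K))=\nu_S(H)-\nu_S(K),
\]
which is nonzero for some $S$. But $\nu_S$ is an isomorphism invariant.
\end{proof}

\section{Construction of isospectral families}\label{sec:construction}

\subsection{Intersecting codes}

The following lemma is a standard random construction from the theory of intersecting codes (cf.\ \cite{CL}).

\begin{lem}\label{lem:code}
Let $m\ge1$ and $E=\F_2^m$. There are vectors $\alpha_i,\beta_i\in E$ $(1\le i\le5m)$ such that for every nonzero $u\in E$, the set $\{\beta_i\mid\alpha_i\cdot u=1\}$ spans $E$.
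\end{lem}

\begin{proof}
Choose the vectors independently and uniformly. The conclusion fails only if there are nonzero $u,w\in E$ such that no $i$ satisfies $\alpha_i\cdot u=\beta_i\cdot w=1$. For given $u,w$ this has probability $(3/4)^{5m}$. The probability of failure is thus at most $4^m(3/4)^{5m}=(243/256)^m<1$.
\end{proof}

\subsection{Products of simple groups}

Every non-abelian finite simple group contains two distinct involutions which commute and are conjugate. Indeed, it has an involution $a$ by the Feit--Thompson theorem. Glauberman's $Z^*$-theorem \cite{Gla} says that an involution which commutes with none of its other conjugates is central modulo the largest normal subgroup of odd order, and this is impossible for $a$.

The subgroups constructed next are modeled on the twisted subgroups of finite Heisenberg groups in \cite{BGG}, with Lemma~\ref{lem:code} replacing multiplication in a finite field. Products of a particular simple group were used in \cite{AKMS}, where $k$ factors give $2^k$ subgroups. We need arbitrary factors, and a number of subgroups which outgrows $k!$.

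\begin{thm}\label{thm:family}
Let $Q$ be a finite group with a normal subgroup $S_1\times\dots\times S_k$, where the $S_i$ are non-abelian simple groups, and let $1\le m\le k/5$. Then $Q$ has $2^{m^2}$ distinct, pairwise almost conjugate subgroups, of which at most $6^kk!$ lie in any one conjugacy class.
\end{thm}

\begin{proof}
Choose distinct, commuting, conjugate involutions $a_i,b_i\in S_i$. Put $z_i=a_ib_i$ and $V_i=\{1,a_i,b_i,z_i\}$. The formula
\[
v(x,y)=\prod_{i=1}^{5m}a_i^{x_i}z_i^{y_i}\qquad(x,y\in\F_2^{5m})
\]
defines an injective homomorphism from $\F_2^{5m}\times\F_2^{5m}$ to $Q$. With the vectors of Lemma~\ref{lem:code}, define linear maps $\alpha:E\to\F_2^{5m}$ and $\beta:\F_2^{5m}\to E$ by
\[
\alpha(u)=(\alpha_i\cdot u)_i,\qquad\beta(y)=\sum_iy_i\beta_i.
\]
By the lemma, $\alpha$ is injective and $\beta$ is surjective. For each linear map $\phi:E\to E$, let
\[
W_\phi=\{v(\alpha(u),y)\mid u\in E,\ y\in\F_2^{5m},\ \beta(y)=\phi(u)\}.
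\]
This is a subgroup of $Q$, and it determines $\phi$. So we have $2^{m^2}$ distinct subgroups.

We show that $W_\phi$ is almost conjugate to $W_0$. By the lemma, for each $u\ne0$ there is $y_u\in\F_2^{5m}$ which is supported on $\{i\mid\alpha_i\cdot u=1\}$ and satisfies $\beta(y_u)=\phi(u)$. Put $y_0=0$. Then
\[
v(\alpha(u),y)\longmapsto v(\alpha(u),y+y_u)
\]
is a bijection from $W_0$ to $W_\phi$. It alters only coordinates $i$ with $\alpha_i\cdot u=1$, where the entry is $a_i$ or $b_i$, and there it exchanges the two. Every element is therefore conjugate to its image, and \eqref{eq:sunada} holds.

Finally, fix $\phi$ and suppose that $qW_\phi q^{-1}=W_\psi$ with $q\in Q$. Conjugation by $q$ permutes the factors, say $qS_iq^{-1}=S_{\tau(i)}$. It maps the $i$-th projection of $W_\phi$, which is a subgroup of $V_i$, injectively into $V_{\tau(i)}$. The permutation $\tau$ and these $k$ injective homomorphisms determine $W_\psi$. There are at most $k!$ choices for $\tau$, and at most six for each homomorphism.
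\end{proof}

\subsection{Large groups and linear groups}

\begin{prop}\label{prop:count}
Assume that $\mathbf A$ is connected, and let $C$ be the constant of Theorem~\ref{thm:poly}. Let $Q$ be a finite quotient of $\Gamma$ with no non-trivial solvable normal subgroup, and suppose that a product of $5m$ non-abelian simple groups is normal in $Q$. Then
\[
I_M(|Q|)\ge2^{m^2}|Q|^{-C}.
\]
\end{prop}

\begin{proof}
Let $N$ be the kernel of $\Gamma\to Q$. The solvable normal subgroup $R$ has trivial image in $Q$, so $R\le N$. The preimages of the groups $W_\phi$ are $2^{m^2}$ almost conjugate subgroups of $\Gamma$ which contain $N$. By Theorem~\ref{thm:poly}, at most $|Q|^C$ of them give covers in any one isometry class.
\end{proof}

For linear groups we use the consequence of strong approximation known as the Lubotzky alternative (\cite[Window 9]{LS}, \cite[Theorem 1.1]{Nik}), in the following form. \emph{Let $\Delta$ be a finitely generated linear group in characteristic zero which is not virtually solvable. Then there are a finite-index subgroup $\Delta'$, a simply connected $\mathbb Q$-simple algebraic group $\mathbf G$, and a number $p_0$, such that $\Delta'$ maps onto $\prod_{p\in P}\mathbf G(\F_p)$ for every finite set $P$ of primes greater than $p_0$.}

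\begin{thm}\label{thm:growth}
Let $M$ be a closed connected Riemannian manifold (or good orbifold).
\begin{enumerate}
\item $I_M(n)\le n^{C\log n}$ for all $n$, where $C$ is an absolute constant.
\item If $\Gamma$ is large, then $I_M(n)\ge n^{c\log n}$ for all $n\ge n_0(M)$, where $c>0$ is an absolute constant.
\item If $\Gamma$ has a linear image in characteristic zero which is not virtually solvable, then $I_M(n)\ge n^{c\log n/(\log\log n)^2}$ for all $n\ge n_0(M)$, where $c=c(M)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:upper}. The hypotheses of (2) and (3) pass to finite-index subgroups, and by \eqref{eq:pass} it is enough to prove their conclusions for a finite cover of $M$. We may thus assume that $\mathbf A$ is connected.

(2) Passing to a further cover, we may assume that $\Gamma$ maps onto the free group of rank three. It then maps onto the wreath product $Q=A_5\wr(\mathbb Z/5m\mathbb Z)$ for every $m$, since $A_5$ is generated by two elements. A solvable normal subgroup of $Q$ meets the base group $A_5^{5m}$ trivially, so it centralizes the base group, and is therefore trivial. Also $|Q|\le120^{5m}$. Taking $m=\lfloor\log n/(5\log120)\rfloor$ in Proposition~\ref{prop:count} gives $I_M(n)\ge2^{m^2}n^{-C(M)}$, which proves the claim.

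(3) Passing to a further cover, we may assume that $\Gamma$ maps onto all the groups $\prod_{p\in P}\mathbf G(\F_p)$ of the Lubotzky alternative. Enlarge $p_0$ so that for $p>p_0$ the group $\mathbf G(\F_p)$ is a product of quasisimple groups. It then has a non-abelian simple quotient $S_p$ of order at most $p^d$, with $d$ independent of $p$. Let $P$ consist of the first $5m$ primes greater than $p_0$, and let $Q=\prod_{p\in P}S_p$. For large $m$ these primes are less than $m^2$, so $|Q|\le m^{10dm}$. The choice $m=\lfloor\log n/(10d\log\log n)\rfloor$ gives $|Q|\le n$. Proposition~\ref{prop:count} again yields $I_M(n)\ge2^{m^2}n^{-C(M)}$, and the claim follows.
\end{proof}

Surfaces of negative Euler characteristic and closed hyperbolic $3$-manifolds have large fundamental groups, the latter by \cite{Agol}. For every metric on such a manifold, then, $\log I_M(n)$ has exact order $(\log n)^2$.

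\begin{cor}\label{cor:BL}
Let $Y$ be a symmetric space of non-compact type which covers a compact irreducible locally symmetric manifold. There is $c>0$ such that, for all large $x$, at least $x^{c\log x/(\log\log x)^2}$ compact irreducible manifolds covered by $Y$, of volume at most $x$, are isospectral and pairwise non-isometric.
\end{cor}

\begin{proof}
The fundamental group of the given manifold is linear over $\mathbb R$, and is not virtually solvable by the Borel density theorem. Apply Theorem~\ref{thm:growth}(3).
\end{proof}

Quaternion division algebras provide such compact quotients for every product of hyperbolic planes and hyperbolic $3$-spaces. In these cases the corollary is Conjecture 1.2 of \cite{BLi}.

\subsection{Rich groups}

\begin{thm}\label{thm:main}
Let $M$ be a closed connected Riemannian manifold (or good orbifold) such that every finite-index subgroup of $\pi_1(M)$ has a non-solvable finite quotient. Then for every $r$, $M$ has $r$ connected finite covers which are isospectral and pairwise non-isometric.
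\end{thm}

\begin{proof}
We show that $I_M$ is unbounded. Richness passes to finite-index subgroups, so by \eqref{eq:pass} we may assume that $\mathbf A$ is connected.

Suppose first that $\mathbf A$ is not solvable. Every finite-index subgroup of $\Ad(\Gamma)$ is Zariski dense in $\mathbf A$, so $\Ad(\Gamma)$ is not virtually solvable. Theorem~\ref{thm:growth}(3) then applies.

Suppose now that $\mathbf A$ is solvable. The kernel of $\Ad$ on $L^0$ is central, so $\Gamma_0=\Gamma\cap L^0$ is solvable, and hence $\Gamma/\Gamma_0$ is rich. By Proposition~\ref{prop:socle}, for arbitrarily large $k$ the group $\Gamma/\Gamma_0$ has a finite quotient $Q$ in which a product of $k$ non-abelian simple groups is normal. Apply Theorem~\ref{thm:family} with $m=\lfloor k/5\rfloor$, and take preimages in $\Gamma$. We obtain $2^{m^2}$ almost conjugate subgroups which contain $\Gamma_0$, at most $6^kk!$ of them in each conjugacy class of $\Gamma$. By Proposition~\ref{prop:constant}, the corresponding covers fall into at least
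\[
\frac{2^{\lfloor k/5\rfloor^2}}{\kappa\,6^k\,k!}
\]
isometry classes. This tends to infinity with $k$.
\end{proof}

Together with Proposition~\ref{prop:linear} this gives:

\begin{cor}\label{cor:linear}
If $\pi_1(M)$ has a linear image, over any field, which is not virtually solvable, then $M$ has arbitrarily large families of connected, isospectral, pairwise non-isometric finite covers.
\end{cor}

Theorem~\ref{thm:main} and Proposition~\ref{prop:JH} treat complementary cases. Combining them gives a criterion which, like that of \cite{Par}, refers to a single finite quotient.

\begin{cor}\label{cor:M23}
Suppose that some finite quotient of $\pi_1(M)$ involves $\Math$, or any other group with a Jordan--H\"older unbalanced pair. Then $M$ has two connected finite covers which are isospectral and non-isometric.
\end{cor}

\begin{proof}
If $\Gamma$ is rich, apply Theorem~\ref{thm:main}. If it is not, Proposition~\ref{prop:JH} gives isospectral covers with non-isomorphic fundamental groups.
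\end{proof}

\section{Generalizations}\label{sec:general}

All our covers come from almost conjugate subgroups. They are therefore isospectral for every natural elliptic operator as well, including the Hodge Laplacian on forms of each degree.

Three examples limit how far the hypotheses can be relaxed. In each of them, isospectral connected covers are always isometric.
\begin{itemize}
\item Let $M$ be a flat $2$-torus. Its connected finite covers are flat $2$-tori, and these are determined by their spectra. So the covers in \cite{Par} cannot in general be made connected.
\item Let $M$ be a three-dimensional Heisenberg manifold with a left-invariant metric. Its connected finite covers are of the same kind, and such manifolds are distinguished by their spectra \cite{GW}. So ``non-solvable'' cannot be replaced by ``non-abelian'' in Theorem~\ref{thm:main}.
\item Let $M$ be the Poincar\'e homology sphere with its round metric. Its connected covers are three-dimensional spherical space forms, which are distinguished by their spectra \cite{Ike}. So $\Math$ cannot be replaced by an arbitrary non-solvable group in Corollary~\ref{cor:M23}.
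\end{itemize}

We do not know whether Theorem~\ref{thm:main} holds whenever the profinite completion of $\pi_1(M)$ is not virtually solvable. By Proposition~\ref{prop:linear} it does for linear groups. In general, the open case is that of a completion which is virtually prosolvable without being virtually solvable. It would also be interesting to know exactly which finite groups can take the place of $\Math$ in Corollary~\ref{cor:M23}, and in particular whether a solvable one can.

\end{document}
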